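# Bidirectional shallow-water wave turbulence from the Euler equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the wave kinetic equation (WKE) of one-dimensional (1-D) gravity waves on water of finite depth directly from the Euler equations. The interaction coefficient is obtained in closed form on the resonant manifold and is shown to be non-zero almost everywhere. In shallow water it tends to $-\frac{9}{16}\kappa_1\kappa_2\kappa_3$, where $\kappa_j$ are the three co-propagating wavenumbers. The WKE has two local Kolmogorov–Zakharov (KZ) spectra, whose constants we compute: $n_k\sim|k|^{-3}$ when the counter-propagating waves are absorbed, and $n_k\sim|k|^{-9/5}$ when they belong to the same cascade. The latter replaces the previously proposed $|k|^{-3/2}$. We also prove that the coefficient of the Kaup–Boussinesq (KB) equation vanishes on the resonant manifold, and that no other analytic dispersion law has this property with the same nonlinearity. For the truncated-dispersion model studied earlier, the coefficient is of higher order than was reported, and neither cascade is local.

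## 1. Introduction

The kinetic theory of surface gravity waves rests on resonant quartets (Hasselmann 1962; Nazarenko 2011). In shallow water with two horizontal dimensions, it was developed by Zakharov (1999) and Onorato et al. (2009). With one horizontal dimension and infinite depth the theory is empty at this order, because the coefficient vanishes on all non-trivial resonances (Dyachenko & Zakharov 1994; Craig & Worfolk 1995). Recent accounts of that cancellation rely on structure special to deep water (Arkani-Hamed et al. 2026; Simson 2026). The finite-depth kernel is available as a long general expression (Krasitskii 1994; Zakharov 1999), but we know of no analytical evaluation of it on the non-trivial collinear resonances.

Simonis et al. (2026), hereafter SNSP, proposed the first non-trivial WKE for 1-D shallow water. They checked numerically that the coefficient of the integrable KB equation (Kaup 1975) is zero at resonance, and then broke integrability by truncating its dispersion relation. For that model they reported a compact coefficient and two KZ spectra, $|k|^{-3}$ and $|k|^{-3/2}$. Their model differs from KB only by terms beyond the accuracy of the Boussinesq approximation, so it cannot tell us whether water waves themselves have such kinetics.

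In this paper we answer that question for the Euler equations. We obtain the exact resonant coefficient at arbitrary depth, together with its shallow- and deep-water limits. We then compute the energy flux of power-law spectra with error estimates, which gives both KZ spectra and their constants. Finally, we evaluate the coefficient for Boussinesq models. This proves the KB cancellation and corrects two formulae of SNSP.

We take from SNSP the reduction of long-wave quartets to triads and the distinction between Cases A and B. The same kinematics, with an amplitude of the same long-wave form, was found for phonons in 1-D quantum liquids by Lin, Matveev & Pustilnik (2013). Computing resonant coefficients from a Lagrangian is standard in field theory, and was applied to deep water by Arkani-Hamed et al. (2026). As usual, we adopt the kinetic closure without proof. Our results concern the kernel and collision integral of the resulting equation.

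## 2. Theoretical derivation

### 2.1. Derivation of the wave kinetic equation

We use units in which gravity $g$ and depth $h$ equal one, so the results hold at every finite depth. Write $\kappa=|k|$, $\omega_k=(k\tanh k)^{1/2}$ and $v=d\omega/d\kappa$. Since $\omega$ is increasing and strictly concave in $\kappa$, there are no resonant triads and no $1\leftrightarrow3$ quartets. With $\hat\eta_k=(\omega_k/2)^{1/2}(b_k+b_{-k}^*)+O(b^2)$, the normal form on a domain of length $L$ is

$$
i\,\partial_tb_k=\omega_kb_k+\sum_{k+k_1=k_2+k_3}T_{k123}\,b_1^*b_2b_3 .\tag{2.1}
$$

The action spectrum $n_k=(L/2\pi)\langle|b_k|^2\rangle$ obeys

$$
\partial_tn_k=4\pi\!\int\!|T_{k123}|^2n_kn_1n_2n_3\Big[\frac1{n_k}+\frac1{n_1}-\frac1{n_2}-\frac1{n_3}\Big]\delta(k+k_1-k_2-k_3)\,\delta(\omega_k+\omega_1-\omega_2-\omega_3)\,dk_1dk_2dk_3 .\tag{2.2}
$$

If all four waves travel in one direction, concavity allows only trivial resonances. If two travel each way, monotonicity does the same. Up to reflection, a non-trivial quartet therefore turns two right-moving waves $\kappa_1,\kappa_2$ into a right-moving wave $\kappa_3$ and a left-moving wave $\kappa_4$:

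$$
\kappa_1+\kappa_2=\kappa_3-\kappa_4,\qquad \omega_1+\omega_2=\omega_3+\omega_4 .\tag{2.3}
$$

The function $\omega(\kappa_1+\kappa_2+\kappa_4)+\omega(\kappa_4)$ increases with $\kappa_4$, from below $\omega_1+\omega_2$ to infinity. Hence (2.3) has exactly one solution for each $\kappa_1,\kappa_2>0$, and it depends analytically on them.

We denote the coefficient on (2.3) by $T$, and introduce signed wavenumbers and frequencies

$$
(k_j,\nu_j)=(\kappa_1,\omega_1),\ (\kappa_2,\omega_2),\ (-\kappa_3,-\omega_3),\ (\kappa_4,-\omega_4),
$$

so that $\sum k_j=\sum\nu_j=0$. The symbol $\sum'$ denotes the sum over the pairings $(12|34)$, $(13|24)$ and $(14|23)$. Formulae are written for the first pairing, with $q=k_1+k_2$ and $\Omega=\nu_1+\nu_2$.

Consider a Lagrangian for one real field $f$. Let $D$, $V$ and $U$ be its second, third and fourth variations on plane waves $e^{i(kx-\nu t)}$. Suppose that free waves have elevation $\eta_j=e_jf_j$ and satisfy $\partial_\nu D=2e^2/\nu$.

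Now superpose waves 1, 2 and 3. The pair 12 drives a bound wave of amplitude $-V_{12}f_1f_2/D_{12}$, where $D_{12}=D(q,\Omega)$ and $V_{12}$ has third leg $(-q,-\Omega)$. The other pairs behave likewise. At third order, the amplitude $F$ of the resonant component $(-k_4,-\nu_4)$ satisfies

$$
\frac{2ie_4^2}{\omega_4}\frac{dF}{dt}=\Big[{\sum}'\frac{V_{12}V_{34}}{D_{12}}-U\Big]f_1f_2f_3 .
$$

A near-identity change of variables adds only bounded oscillations to $F$. This secular growth must therefore equal the growth $i\,db_4/dt=2Tb_1b_2b_3^*$ given by (2.1), where the linear phases have been removed. Hence

$$
T=\tfrac18(\omega_1\omega_2\omega_3\omega_4)^{1/2}\mathcal A,\qquad 
\mathcal A=\frac1{e_1e_2e_3e_4}\Big[{\sum}'\frac{V_{12}V_{34}}{D_{12}}-U\Big].\tag{2.4}
$$

For the Euler equations we map the fluid conformally onto a strip (e.g. Balk 1996; Choi & Camassa 1999). The surface is $(X(s,t),Y(s,t))$, and $X-s$ is obtained from $Y$ by the Fourier multiplier $-i\coth k$. The volume flux through the surface per unit $s$ is $J=Y_tX_s-X_tY_s$. By conformal invariance of the Dirichlet integral, kinetic minus potential energy is

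$$
\mathcal L=\frac12\int\big(J\,GJ-Y^2X_s\big)\,ds,\qquad G(k)=\frac{\coth k}{k},\tag{2.5}
$$

which is quartic in $Y$. Mass conservation fixes the mean of $Y$ and a shift in the depth of the strip. These involve products of waves with opposite wavenumbers, and do not enter (2.4) because no two $k_j$ sum to zero.

Let $p_j=k_j/\nu_j$. Appendix A gives the following result.

**Result 1.** *For the Euler equations, $T$ is given by (2.4) with*

$$
\mathcal A={\sum}'\Big[G(q)\,j_{12}\,j_{34}+\frac{V_{12}V_{34}}{\Omega^2G(q)-1}\Big],\tag{2.6}
$$

$$
j_{12}=(p_2-p_1)(\nu_1p_2-\nu_2p_1),\qquad V_{12}=(\nu_1+\nu_2)\,G(q)\,j_{12}-\nu_1\nu_2-3p_1p_2 .\tag{2.7}
$$

*(i) As $\kappa_3\to0$, uniformly in $\kappa_1/\kappa_2$,*

$$
\kappa_4=\tfrac14\kappa_1\kappa_2\kappa_3\,[1+O(\kappa_3^2)],\qquad T=-\tfrac9{16}\kappa_1\kappa_2\kappa_3\,[1+O(\kappa_3^2)].\tag{2.8}
$$

*(ii) As $\kappa_1,\kappa_2\to\infty$ with fixed ratio,*

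$$
T\sim(\kappa_1\kappa_2\kappa_3^3\kappa_4^7)^{1/4}e^{-2\kappa_4}.\tag{2.9}
$$

*(iii) The zeros of $T$ form a closed set of measure zero in the quadrant $\kappa_1,\kappa_2>0$. This set meets every ray from the origin.*

Part (iii) follows from the first two. The coefficient is real-analytic on the connected quadrant, and on each ray it is negative near the origin and positive far from it. Thus the WKE of 1-D water waves is non-trivial at every finite depth. The cancellation of Dyachenko & Zakharov (1994) is recovered as the limit of (2.9).

For what follows it is convenient to multiply (2.2) by a test function $\varphi$ and symmetrise. The counter-propagating wave can occupy any of four positions, and the frequency delta function contributes $1/(v_3+v_4)$. We obtain

$$
\frac d{dt}\int\varphi\,n\,dk=\sum_\pm\iint R_\pm\,\big[\varphi(\pm\kappa_3)+\varphi(\mp\kappa_4)-\varphi(\pm\kappa_1)-\varphi(\pm\kappa_2)\big]\,d\kappa_1d\kappa_2,\tag{2.10}
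$$

$$
R_\pm=\frac{4\pi T^2}{v_3+v_4}\big[n_1n_2n_3+n_4(n_1n_2-n_1n_3-n_2n_3)\big].\tag{2.11}
$$

Here $n_j=n(\pm\kappa_j)$ for $j\le3$, and $n_4=n(\mp\kappa_4)$. The Rayleigh–Jeans spectra, for which $1/n$ is a linear combination of $1$, $k$ and $\omega$, make $R_\pm$ vanish. We now look for spectra that carry a flux.

### 2.2. Kolmogorov–Zakharov spectra

We keep the quartets with $\kappa_3\le\kappa_{\max}$, where $\kappa_{\max}$ is a fixed small number within the range of (2.8). Let $\Pi_\pm(\kappa)$ be the energy flux through wavenumber $\kappa$ for right- and left-moving waves. It is minus the right-hand side of (2.10), with $\varphi=\omega$ on $0<\pm k<\kappa$ and $\varphi=0$ elsewhere. A spectrum is stationary where these fluxes are independent of $\kappa$.

Put $\ell=\kappa_1+\kappa_2$ and $\xi=\kappa_1/\ell$. By (2.8), the prefactor in (2.11) tends to $(81\pi/128)(\kappa_1\kappa_2\kappa_3)^2$. In both cases below, the leading part of the rate then has the form

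$$
R_\pm=M\,\ell^{\,y-3}r(\xi),\qquad r(\xi)=r(1-\xi)>0 .\tag{2.12}
$$

At leading order $\kappa_3=\ell$, and wave 4 carries no energy. Wave 1 carries the energy $\xi\ell$ across $\kappa$ when $\kappa<\ell<\kappa/\xi$, and wave 2 contributes equally. Since $d\kappa_1d\kappa_2=\ell\,d\ell\,d\xi$, the flux of this scale-invariant equation is

$$
2M\int_0^1\xi\,r(\xi)\int_\kappa^{\kappa/\xi}\ell^{\,y-1}d\ell\,d\xi=M\,\mathcal J\kappa^y,\qquad
\mathcal J=\int_0^1r(\xi)\,\frac{\xi^{1-y}+(1-\xi)^{1-y}-1}{y}\,d\xi .\tag{2.13}
$$

The integrand is positive, so the cascade is direct. The flux is constant exactly when $y=0$, where the fraction becomes $-\xi\ln\xi-(1-\xi)\ln(1-\xi)$. If $r\sim\xi^\rho$ as $\xi\to0$, then $\mathcal J$ converges, and the spectrum is local, precisely when

$$
\rho>-2\quad\text{and}\quad\rho-y>-2 .\tag{2.14}
$$

Appendix B bounds the difference between (2.13) and the flux computed with the exact Euler kernel.

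#### 2.2.1. Case A

Suppose that an external sink absorbs the left-moving waves, so that $n_k=0$ for $k<0$. Let $n_k=Ak^{-x}$ for $k>0$. Then $R_-=0$, and $R_+$ has

$$
M=\frac{81\pi}{128}A^3,\qquad y=9-3x,\qquad r=[\xi(1-\xi)]^{2-x}.
$$

Condition (2.14) reads $5/2<x<4$. The flux is constant at $x=3$, where $\mathcal J=-2\int_0^1\ln\xi\,d\xi/(1-\xi)=\pi^2/3$.

**Result 2.** *For $n_k=Ak^{-3}$ on $k>0$ and $n_k=0$ on $k<0$, the Euler WKE has*

$$
\Pi_+(\kappa)=\frac{27\pi^3}{128}A^3\,[1+O(\kappa^{2/3})]\qquad(\kappa\to0).\tag{2.15}
$$

The spectrum with flux $P$ is therefore $n_k=(2^{7/3}/3\pi)P^{1/3}k^{-3}$. The exponent that SNSP found in this case thus holds for water waves.

#### 2.2.2. Case B

Now let $n_k=A_\pm|k|^{-x}$ for $\pm k>0$, with $A_\pm>0$ and $x>1$. The terms containing $n_4\simeq A_\mp(\kappa_1\kappa_2\kappa_3/4)^{-x}$ dominate (2.11), and

$$
M=\frac{81\pi}{128}4^xA_\pm^2A_\mp,\qquad y=9-5x,\qquad r=[\xi(1-\xi)]^{2-2x}\big[1-\xi^x-(1-\xi)^x\big].\tag{2.16}
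$$

Here $\rho=3-2x$, so the locality window is $4/3<x<5/2$. The flux is constant at $x=9/5$.

SNSP obtained the same window but the exponent $3/2$. When applying the Zakharov transformation, they take the kernel to be proportional to $(\kappa_1\kappa_2\kappa_3)^{2-2x}$. This omits its factor $\kappa_3^x-\kappa_1^x-\kappa_2^x$. Restoring that factor changes their condition $6x-8=1$ to $5x-8=1$.

In this case the waves of wavenumber $\kappa$ also act as the long member of quartets of much shorter waves. That contribution is absent from (2.13), and it is included in the following statement.

**Result 3.** *Let $4/3<x<11/5$, $0<\delta<3x-4$ and $\delta\le2$. For $n_k=A_\pm|k|^{-x}$, the Euler WKE has*

$$
\Pi_\pm(\kappa)=\frac{81\pi}{128}4^x\mathcal J(x)A_\pm^2A_\mp\,\kappa^{9-5x}\,[1+O(\kappa^\delta)]+O\big(\kappa^{(11-5x)/3}\big)\qquad(\kappa\to0).\tag{2.17}
$$

*The fluxes tend to finite non-zero limits $P_\pm$ if and only if $x=9/5$. In that case $\Pi_\pm=P_\pm+O(\kappa^{2/3})$, and*

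$$
n_k=C_B\,P_\pm^{2/3}P_\mp^{-1/3}\,|k|^{-9/5},\qquad C_B=\Big[\frac{81\pi}{128}\,4^{9/5}\mathcal J(\tfrac95)\Big]^{-1/3}\approx0.254 .\tag{2.18}
$$

To evaluate the constant, define

$$
\Phi(a,b)=\int_0^1\xi^{a-1}(1-\xi)^{b-1}\ln\xi\,d\xi=B(a,b)\,[\psi(a)-\psi(a+b)],
$$

which converges for $a>0$ and $b>-1$. Here $B$ and $\psi$ are the beta and digamma functions. The symmetry $\xi\leftrightarrow1-\xi$ gives

$$
\mathcal J(\tfrac95)=2\big[\Phi(\tfrac25,\tfrac65)+\Phi(\tfrac{11}5,-\tfrac35)-\Phi(\tfrac25,-\tfrac35)\big]\approx2.52 .
$$

For equal fluxes $P$, the dimensional energy spectrum in each direction, per unit density, is

$$
E(\kappa)=C_B\,g^{1/2}h^{5/2}P^{1/3}(\kappa h)^{-4/5}.
$$

## 3. Comparison with Boussinesq models

Both models of SNSP belong to the family

$$
\eta_t+(Ku+\eta u)_x=0,\qquad u_t+\eta_x+uu_x=0,\tag{3.1}
$$

where $K(k)=1-k^2/3+K_4k^4+\cdots$ is an even Fourier multiplier, analytic near $k=0$, and $\omega^2=k^2K$. The KB equation has $K=1-k^2/3$. The truncated model has $K=(1-k^2/6)^2$, so $K_4=1/36$.

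With $u=\phi_x$, the Lagrangian density is $\frac12(\phi_t+\frac12\phi_x^2)^2-\frac12\phi_xK\phi_x$. Let $c_j=\nu_j/k_j$ and $C=\Omega/q$. In terms of amplitudes of $u$,

$$
e_j=c_j,\qquad D_{12}=C^2-K(q),\qquad V_{12}=-(c_1+c_2+C),\qquad U=3 .
$$

Then (2.4) gives

$$
c_1c_2c_3c_4\,\mathcal A={\sum}'\Big[\frac{(c_1+c_2+C)(c_3+c_4+C)}{C^2-K(q)}-1\Big].\tag{3.2}
$$

On the resonant manifold this is the twelve-term coefficient of SNSP, with its terms combined in groups of four. It is evaluated in Appendix C.

**Result 4.** *(i) For KB, $T=0$ on every non-trivial resonant quartet.*

*(ii) For any $K$, as $\kappa_3\to0$,*

$$
T=\kappa_1\kappa_2\kappa_3\Big[\tfrac{15}{64}K_4\,(\kappa_1^2+\kappa_2^2+\kappa_3^2)+O(\kappa_3^4)\Big].\tag{3.3}
$$

*(iii) If $T$ vanishes on all sufficiently long quartets, then $K=1-k^2/3$.*

Part (i) is what integrability leads one to expect (Zakharov & Schulman 1988). Part (ii) shows that no choice of $K$ reproduces (2.8), not even the exact linear dispersion $K=\tanh k/k$.

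SNSP use nonlinearity and dispersion parameters $\alpha$ and $\beta$, in terms of which the coefficient is $\alpha^2\beta^{-1}T(\beta^{1/2}k)$. The leading terms compare as follows.

| Model | Leading term of the coefficient, divided by $\alpha^2\kappa_1\kappa_2\kappa_3$ |
|---|---|
| Euler | $-\frac9{16}\beta^{1/2}$ |
| KB | $0$ |
| Truncated, as reported by SNSP | $-\frac3{128}\beta^{1/2}$ |
| Truncated, from (3.3) | $\frac5{768}\beta^{3/2}(\kappa_1^2+\kappa_2^2+\kappa_3^2)$ |

The last two rows differ for the following reason. The individual terms of the coefficient are as large as $\beta^{-1/2}$, and their leading parts cancel down to order $\beta^{1/2}$. SNSP keep this remainder but drop the relative $O(\beta)$ corrections to each term, which are equally large. The same leading-order calculation would give the same non-zero answer for KB.

The extra factor in (3.3) raises $y$ by 4 and leaves $\rho$ unchanged. The formal KZ exponents of the truncated model are therefore $13/3$ in Case A and $13/5$ in Case B. Condition (2.14) becomes $9/2<x<4$ and $8/3<x<5/2$, respectively. Both windows are empty, so neither cascade is local in that model.

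Finally, consider the Hamiltonian $abcd$ systems (Bona, Chen & Saut 2002),

$$
(1-\mathsf b\partial_x^2)\eta_t+(u+\mathsf au_{xx}+\eta u)_x=0,\qquad(1-\mathsf b\partial_x^2)u_t+(\eta+\mathsf c\eta_{xx}+\tfrac12u^2)_x=0,
$$

with $\mathsf a+2\mathsf b+\mathsf c=1/3$. Appendix C.3 shows that

$$
T=\kappa_1\kappa_2\kappa_3\big[-\tfrac9{16}\mathsf c+O(\kappa_3^2)\big].\tag{3.4}
$$

Agreement with the Euler equations would require $\mathsf c=1$. However, if $\mathsf b\ge0$ and all linear frequencies are real, then $\mathsf c\le0$ or $\mathsf a=\mathsf c\le1/6$. The collision rate of such a system is therefore not a reliable guide to that of water waves.

## 4. Discussion and conclusion

Finite depth alone gives 1-D gravity waves a non-trivial four-wave kinetic equation. In shallow water its coefficient is (2.8), and it supports a direct cascade with spectrum $|k|^{-3}$ or $|k|^{-9/5}$, depending on the state of the long counter-propagating waves. Both spectra are exact solutions of the scale-invariant long-wave equation. With the full Euler kernel, their flux is constant up to $O(\kappa^{2/3})$.

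The weak-nonlinearity condition $\alpha\ll\beta k^2$ of SNSP corresponds here to $n_k\ll\kappa^2$, and in Case B it must also hold for wave 4. It is met on any fixed range of wavenumbers when the flux is small enough, but not as $\kappa\to0$ at fixed flux. The domain must also be long enough to resolve $\kappa_4$. We have not studied the stability of the spectra.

We report no simulations. SNSP observed the same spectra for KB as for their truncated model, and attributed this to quasi-resonances. Result 4 is consistent with that interpretation, since exact resonances give no local cascade in either model. A test of (2.18) would need a model that retains the nonlinear dispersive terms of the Euler equations, and a spectral range containing both $\kappa$ and $\kappa^3/4$.

## Appendix A. Calculation of the Euler coefficient

### A.1. Vertices

From (2.5), $D=\nu^2G(k)-1$ and $e_j=1$. The linear part of $J$ has symbol $-i\nu$. Its bilinear part has symbol $-ij_{12}$, where

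$$
j_{12}=(\nu_1k_2-\nu_2k_1)(\coth k_2-\coth k_1).
$$

Hence $U=-\sum'G(q)j_{12}j_{34}$. For three legs labelled $0,1,2$,

$$
V=-\sum_{\rm cyclic}\nu_0G(k_0)\,j_{12}-\sum_{l=0}^2k_l\coth k_l .
$$

Free waves satisfy $\coth k_l=p_l/\nu_l$, which gives the form of $j_{12}$ in (2.7). The addition formula for $\coth$ becomes

$$
(\nu_1p_2+\nu_2p_1)\coth q=\nu_1\nu_2+p_1p_2 .\tag{A1}
$$

Take $(k_0,\nu_0)=(-q,-\Omega)$. The factor $\nu_1k_2-\nu_2k_1=\nu_1\nu_2(p_2-p_1)$ is unchanged by cyclic permutation of the legs. Therefore

$$
\begin{aligned}
V_{12}-\Omega G(q)j_{12}&=(p_2-p_1)\big[(\nu_2-\nu_1)\coth q+p_2-p_1\big]-p_1^2-p_2^2-q\coth q\\
&=-2p_1p_2-(\nu_1p_2+\nu_2p_1)\coth q .
\end{aligned}
$$

With (A1), this proves (2.6) and (2.7).

We also need an identity for the denominators. Let $S=p_1+p_2$ and $S'=p_3+p_4$. Equation (A1) for the two pairs reads

$$
(S\Omega-q)\coth q=\nu_1\nu_2+p_1p_2,\qquad(S'\Omega-q)\coth q=\nu_3\nu_4+p_3p_4 .
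$$

We subtract these and multiply by $\Omega$. Using

$$
\Omega p_1p_2-qS=-\nu_1p_1^2-\nu_2p_2^2,\qquad 3\Omega\nu_1\nu_2=\Omega^3-\nu_1^3-\nu_2^3,
$$

and the same relations for the pair 34, we find

$$
q(S-S')D_{12}=\Lambda\equiv-\sum_j\nu_j\big(p_j^2+\tfrac13\nu_j^2\big).\tag{A2}
$$

The right-hand side is the same for all pairings. For any numbers $z_j$, the condition $\sum k_j=0$ implies

$$
{\sum}'q\,(z_1+z_2-z_3-z_4)=\sum_{i<j}(k_i+k_j)(z_i+z_j)=2\sum_jk_jz_j .\tag{A3}
$$

Consequently $\sum'1/D_{12}=2\Lambda^{-1}\sum k_jp_j$.

### A.2. Analyticity in the long-wave limit

This subsection applies to all the models in this paper. Let $\varpi(k)=k-k^3/6+\cdots$ be the odd analytic extension of $\omega$. The quartets (2.3) have $\nu_j=\varpi(k_j)$ for $j\le3$ and $\nu_4=-\varpi(k_4)$. They lie on the set

$$
\varpi(k_1)+\varpi(k_2)+\varpi(k_3)+\varpi(k_1+k_2+k_3)=0 .\tag{A4}
$$

By the implicit function theorem, this is an analytic surface near the origin, tangent to the plane $k_1+k_2+k_3=0$. It is invariant under permutations of $k_1,k_2,k_3$ and under reversal of all signs. It meets the plane $k_1=0$ in the line $(0,k,-k)$, on which $k_4=0$, and similarly for $k_2$ and $k_3$.

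Set $Z=k_1k_2k_3$ and $Q=\frac12(k_1^2+k_2^2+k_3^2)$, and let $\epsilon=Q^{1/2}$. The three lines are pairwise transverse, so $k_4$ is divisible by $Z$. Expanding (A4) gives

$$
k_4=-\tfrac14Z\,[1+O(\epsilon^2)].\tag{A5}
$$

Similarly, $\Omega-\varpi(q)=\frac12k_1k_2q\,[1+O(\epsilon^2)]$. Thus $D_{12}$ equals $k_1k_2$ times an analytic factor $1+O(\epsilon^2)$.

The numerators in (2.6) and (3.2) are analytic on the surface. Indeed, $\Omega$, $j_{12}$ and $j_{34}$ all vanish on the line $q=0$, so they are divisible by $q$, while $G$ has only a double pole. It follows that $Z\mathcal A$ is analytic.

The function $Z\mathcal A$ is symmetric under permutations and odd under reversal of signs. The point $(0,k,-k)$ is fixed by reversal followed by the exchange $2\leftrightarrow3$. Hence $Z\mathcal A$ vanishes on all three lines, and $\mathcal A$ itself is analytic. It is even and symmetric, and the only symmetric quadratic forms on the tangent plane are multiples of $Q$. Therefore

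$$
\mathcal A=\mathcal A_0+\mathcal A_2Q+O(\epsilon^4)\tag{A6}
$$

uniformly in direction, with constants $\mathcal A_0$ and $\mathcal A_2$. By (A5) and (2.4),

$$
T=\tfrac1{16}\kappa_1\kappa_2\kappa_3\,\mathcal A\,[1+O(\epsilon^2)].\tag{A7}
$$

### A.3. Shallow-water limit

By (A6), we may compute $\mathcal A_0$ in any direction in which $k_1,k_2,k_3$ are all of order $\epsilon$. We have $p_j=1+k_j^2/6+O(\epsilon^4)$ for $j\le3$, and $p_4=-1+O(\epsilon^6)$. Also $k_1^3+k_2^3+k_3^3=3Z+O(\epsilon^5)$. Using $\sum k_j=\sum\nu_j=0$ and (A5),

$$
\Lambda=-2Z+O(\epsilon^5),\qquad\sum k_jp_j=\tfrac12Z-2k_4+O(\epsilon^5)=Z+O(\epsilon^5).
$$

It follows that $\sum'1/D_{12}=-1+O(\epsilon^2)$. Next,

$$
j_{12}=-\tfrac16q(k_1-k_2)^2+O(\epsilon^5),\qquad j_{34}=-(1+p_3)\Omega+O(\epsilon^5).
$$

Hence $Gj_{12}j_{34}=O(\epsilon^2)$. With errors $O(\epsilon^4)$,

$$
V_{12}=-3-\tfrac23Q,\qquad V_{34}=(1+D_{12})(1+p_3)+3p_3=5+\tfrac23k_3^2+2D_{12}.
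$$

Substitution in (2.6) gives

$$
\mathcal A={\sum}'\Big[-6-\frac{15+\frac{10}3Q}{D_{12}}-\frac{2k_3^2}{k_1k_2}\Big]+O(\epsilon^2)=-18+15-6+O(\epsilon^2).
$$

Thus $\mathcal A_0=-9$, and (A5)–(A7) prove (2.8).

### A.4. Deep-water limit

For fixed $\kappa_1/\kappa_2$, (2.3) gives $\kappa_4^{1/2}\sim(\kappa_1\kappa_2)^{1/2}/(\kappa_1^{1/2}+\kappa_2^{1/2})$. So $\kappa_4/\min(\kappa_1,\kappa_2)$ tends to a limit below one. The three intermediate wavenumbers have moduli $\kappa_1+\kappa_2$, $\kappa_1+\kappa_4$ and $\kappa_2+\kappa_4$, and the denominators have non-zero limits.

We may therefore replace $\coth$ by $\pm1$ for every wavenumber except $k_4$. The error is an algebraic factor times $e^{-2\min(\kappa_1,\kappa_2)}$, which is $o(e^{-2\kappa_4})$. To this accuracy $p_1=\nu_1$, $p_2=\nu_2$ and $p_3=-\nu_3$.

In the pairing $(12|34)$ we have $j_{12}=0$, $V_{12}=-4\nu_1\nu_2$ and $D_{12}=2\nu_1\nu_2/q$. Its contribution is

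$$
2\nu_3\big[\Omega(p_4+\nu_3)(p_4+\nu_4)+q(\nu_4-3p_4)\big].
$$

In the pairing $(23|14)$ we have $j_{23}=2\nu_2\nu_3(\nu_2+\nu_3)$, $G=1/(\nu_3^2-\nu_2^2)$ and $V_{23}/D_{23}=2\nu_3^2$. Its contribution is

$$
-2\nu_3\nu_1\big[(p_4-\nu_1)(p_4-\nu_4)+\nu_3(\nu_4+3p_4)\big].
$$

The third pairing follows from this by $1\leftrightarrow2$. We add the three and use $\Omega=-\nu_3-\nu_4$ and $q=\nu_1^2+\nu_2^2=\nu_3^2-p_4\nu_4$, obtaining

$$
\mathcal A\simeq-4\nu_3p_4\big[q+\Omega(\nu_3-\nu_4)\big]=4\nu_3k_4(p_4-\nu_4)=\frac{4\omega_3\kappa_4^2}{\omega_4}(1-\tanh\kappa_4).
$$

Hence $\mathcal A\sim8\kappa_3^{1/2}\kappa_4^{3/2}e^{-2\kappa_4}$, which proves (2.9).

## Appendix B. Estimates of the energy flux

Let $\chi[\cdot]$ be the indicator function. From (2.10) and $\omega_1+\omega_2-\omega_3=\omega_4$, the exact flux is

$$
\Pi_+=2\iint R_+\,\omega_1\,\chi[\kappa_1<\kappa\le\kappa_3]+\iint R_+\,\omega_4\,\chi[\kappa_3<\kappa]-\iint R_-\,\omega_4\,\chi[\kappa_4<\kappa],\tag{B1}
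$$

where the integrals run over $\kappa_3\le\kappa_{\max}$. The flux $\Pi_-$ is its mirror image.

**Case B.** By (2.8), $\kappa_3-\ell=\kappa_4$ is comparable to $\ell^3\xi(1-\xi)$. For $x>1$, the quantity $1-\xi^x-(1-\xi)^x$ is comparable to $\xi(1-\xi)$. Hence

$$
\kappa_3^x-\kappa_1^x-\kappa_2^x=\ell^x\big[1-\xi^x-(1-\xi)^x\big][1+O(\ell^2)],
$$

and the ratio of $\kappa_4^x$ to this expression is $O(\ell^{2x})$. The exact rate (2.11) therefore equals (2.12) times $1+O(\ell^2)$, uniformly in $\xi$. Four errors separate (B1) from (2.13).

1. The factor $1+O(\ell^2)$ and the cut-off at $\kappa_{\max}$ together change the integrand of (2.13) by a relative amount $O(\ell^\delta)$. By (2.14) with $y$ replaced by $y+\delta$, this contributes $O(\kappa^{y+\delta})$ whenever $\delta<\rho-y+2=3x-4$.

2. The first integral in (B1) also includes the strip $\ell<\kappa\le\kappa_3$, whose width in $\ell$ is $O(\kappa^3\xi(1-\xi))$. Since $r\xi(1-\xi)$ is integrable, the strip contributes $O(\kappa^{y+2})$.

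3. The second integral is bounded by a constant times $\int_0^1r\xi(1-\xi)\,d\xi\int_0^\kappa\ell^{y+1}d\ell$. This is $O(\kappa^{y+2})$, because $y+2=11-5x>0$.

4. In the third integral, $\ell$ is at most a constant times $[\kappa/(\xi(1-\xi))]^{1/3}$. The integral is therefore bounded by a constant times
$$
\kappa^{(11-5x)/3}\int_0^1[\xi(1-\xi)]^{(1-x)/3}\,d\xi ,
$$
and the last integral converges.

This proves (2.17). Its right-hand side tends to zero for $x<9/5$ and to infinity for $x>9/5$. At $x=9/5$ we take $\delta=2/3$. Solving $P_\pm=C_B^{-3}A_\pm^2A_\mp$ for $A_\pm$ gives (2.18).

**Case A.** The rate again equals (2.12) times $1+O(\ell^2)$, now with $y=0$ and $\rho=-1$. The third integral in (B1) vanishes. Estimates 1–3 hold for any $\delta<1$, which proves (2.15).

## Appendix C. Calculation of the Boussinesq coefficients

### C.1. The KB equation

Here $c_j^2+k_j^2/3=1$. Set $S=c_1+c_2$, $S'=c_3+c_4$, $W=S+S'$ and $z=q^2/3$, so that $D_{12}=C^2-1+z$.

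Since $(2\Omega-qS)S=(k_1-k_2)(c_1^2-c_2^2)=-\frac13q(k_1-k_2)^2$, adding the corresponding relation for the pair 34 gives

$$
q(S-S')(2C-W)=\Lambda',\qquad\Lambda'=-\tfrac43(k_1+k_2)(k_1+k_3)(k_1+k_4).\tag{C1}
$$

The quantity $\Lambda'$ is symmetric in the four waves and is non-zero on non-trivial resonances. In particular, $S\ne S'$.

Write $c_j=\cos\theta_j$ and $k_j=\sqrt3\sin\theta_j$, and let $\theta_\pm=(\theta_1\pm\theta_2)/2$. Then

$$
S=2\cos\theta_+\cos\theta_-,\qquad S^2+z=4\cos^2\theta_-,\qquad S-C=\frac{k_1c_2+k_2c_1}{q}=\frac{\cos\theta_+}{\cos\theta_-}.
$$

So $S$ is a root of the cubic $(s-C)(s^2+z)-2s$, and the same argument applies to $S'$. The third root is $C-W$, and Vieta's formulae give

$$
SS'=z-2+W(W-C),\qquad SS'(C-W)=Cz .
$$

The first relation shows that $(S+C)(S'+C)-D_{12}=W^2-1$. Eliminating $SS'$ between the two shows that $WD_{12}=(W^2-1)(2C-W)$. With (C1), the summand in (3.2) is therefore

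$$
\frac{W^2-1}{D_{12}}=\frac{W}{\Lambda'}\,q(S-S').
$$

By (A3), the sum over pairings is $2(W/\Lambda')\sum k_jc_j=2(W/\Lambda')\sum\nu_j=0$. This proves Result 4(i).

### C.2. General dispersion

We evaluate (3.2) on the line $(0,k,-k)$ by taking $k_2=k-\tau$ and $k_3=-k-\tau$, with $\tau\to0$. Below, $c=K^{1/2}$, $v$, $\omega$ and $\omega''$ are evaluated at $k$, and $dc/dk=(v-c)/k$. Resonance gives $k_1=(1+v)\tau$ and $k_4=(1-v)\tau$, up to $O(\tau^3)$.

In the pairing $(14|23)$, $C\to v$ and $K(q)\to1$. The fraction in (3.2) tends to $-v(2c+v)/(1-v^2)$.

In the pairing $(12|34)$, $q=k+v\tau$ and $\Omega=\omega+\tau+\frac12\omega''\tau^2$, up to $O(\tau^3)$. With relative errors $O(\tau^2)$,

$$
\Omega-\omega(q)=\tau(1-v^2)(1+\tfrac12\omega''\tau),\qquad C=c+\frac\tau k(1-cv),\qquad C+c(q)=2c+\frac\tau k(1-2cv+v^2).
$$

The numerator of the fraction is $4c^2-1+2\tau(c+v-2c^2v)/k+O(\tau^2)$. The fraction therefore equals

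$$
\frac{k(4c^2-1)}{2c(1-v^2)\tau}+\frac1{2(1-v^2)}\Big[2+4cv-\frac{4c^2-1}{2c^2}(1+v^2+\omega\omega'')\Big]+O(\tau).
$$

The remaining pairing gives the same expression with $\tau\to-\tau$, so the poles cancel. Since $c_1c_2c_3c_4\to-c^2$,

$$
c^2(1-v^2)\,\mathcal A=1-2v^2-2cv+\frac{4c^2-1}{2c^2}(1+v^2+\omega\omega'').
$$

Let $\vartheta=k\,d/dk$. Then $cv=K+\frac12\vartheta K$ and $2(v^2+\omega\omega'')=2K+3\vartheta K+\vartheta^2K$, which gives

$$
\mathcal A(0,k,-k)=\frac{(4K-1)(\vartheta^2K-2K+2)-\vartheta K\,(2\vartheta K+3)}{4K^2(1-v^2)}.\tag{C2}
$$

The numerator vanishes for $K=1-k^2/3$, in agreement with §C.1. Suppose instead that $K_{2m}k^{2m}$, with $m\ge2$, is the first term by which $K$ departs from this form. Using $1-v^2=k^2+O(k^4)$, we find

$$
\mathcal A(0,k,-k)=\tfrac32(m-1)(2m+1)K_{2m}k^{2m-2}+O(k^{2m}).
$$

This is not identically zero, which proves Result 4(iii). Since $Q=k^2$ on this line, it also gives $\mathcal A_0=0$ and $\mathcal A_2=\frac{15}2K_4$ in (A6). Equation (A7) then proves (3.3).

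### C.3. Hamiltonian $abcd$ systems

Let $K_{\mathsf a}=1-\mathsf ak^2$, $K_{\mathsf b}=1+\mathsf bk^2$ and $K_{\mathsf c}=1-\mathsf ck^2$. The Lagrangian density is

$$
\tfrac12\big(K_{\mathsf b}\phi_t+\tfrac12\phi_x^2\big)K_{\mathsf c}^{-1}\big(K_{\mathsf b}\phi_t+\tfrac12\phi_x^2\big)-\tfrac12\phi_xK_{\mathsf a}\phi_x .
$$

We compare it with (3.1) for $K=K_{\mathsf a}K_{\mathsf c}/K_{\mathsf b}^2$, which has the same dispersion relation and has $\mathcal A_0=0$. Each phase speed in $V$ is multiplied by $K_{\mathsf b}/K_{\mathsf c}$ at its own wavenumber, and $D_{12}$ is multiplied by $K_{\mathsf b}^2(q)/K_{\mathsf c}(q)$. The quartic vertex and the normalisation in (2.4) change only by factors $1+O(\epsilon^2)$.

To order $\epsilon^2$, the vertices $-V_{12}\simeq3$ and $-V_{34}\simeq1$ gain $2(\mathsf b+\mathsf c)Q$ and $2(\mathsf b+\mathsf c)k_3^2$, respectively. The denominator gains the factor $1+(2\mathsf b+\mathsf c)k_3^2$. The bracket in (2.4) therefore changes by

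$$
{\sum}'\frac{2(\mathsf b+\mathsf c)Q+3\mathsf ck_3^2}{k_1k_2}+O(\epsilon^2)=9\mathsf c+O(\epsilon^2),
$$

where we used $\sum'1/(k_1k_2)=-k_4/Z=O(1)$. Since $e_1e_2e_3e_4\to-1$, we obtain $\mathcal A_0=-9\mathsf c$. With (A6) and (A7), this proves (3.4).
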